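\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eN}{\varepsilon_N}

\begin{document}

\title{Velocity correlations of all orders in the cooling state of a finite one dimensional Inelastic Maxwell model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long time velocity correlations of $N$ freely cooling particles in the one dimensional Inelastic Maxwell Model, with velocities measured in units of the instantaneous thermal velocity. For every restitution coefficient $0<\alpha<1$ and every initial state, the pair correlation is of order $(\log N)/\sqrt N$ rather than $1/N$, and we obtain it in closed form. The connected correlations of all higher orders have the same size and are also explicit. They have algebraic tails and depend on $\alpha$ only through a common amplitude. No closure of the hierarchy and no expansion in the inelasticity is used.
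\end{abstract}

\section{Introduction}

A granular gas that is left alone loses energy at each collision and approaches a homogeneous cooling state, in which time enters only through the thermal velocity. Kinetic theory describes this state by a one-particle distribution. The correlations between particles measure how far that description can be trusted.

The Inelastic Maxwell Model is a natural place to ask this question. In one dimension its Boltzmann equation has multiscaling moments \cite{BK} and the exact scaling solution \cite{BMP}
\begin{equation}
\phi_0(c)=\frac{2}{\pi(1+c^2)^2},\qquad \xi_0(q)=\int e^{iqc}\phi_0(c)\,dc=(1+|q|)e^{-|q|}.
\end{equation}
Following the work of Brey et al.\ on hard spheres \cite{Brey}, Costantini, Marini Bettolo Marconi and Puglisi \cite{CMP} studied the pair correlation around this solution. They dropped the connected three-particle function and worked at order $1/N$. They solved the resulting equation, up to a free constant, when the Fourier variables satisfy $q_1q_2\ge0$. For $q_1q_2<0$ they used a projection and an expansion in the inelasticity. They also conjectured that algebraic tails persist in the higher correlations.

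Later work includes the linearized Boltzmann operator of the model \cite{BGM}, exact equations for the velocity variance and covariance \cite{PSD}, and upper bounds for propagation of chaos in Kac-like systems \cite{CF}. Energy fluctuations in two dimensions were simulated in \cite{Lam}. In the elastic Kac model, correlations are known to become smaller as their order grows \cite{PPS,LV}. To our knowledge, the correlations in the long time state of the finite cooling system have not been determined.

We determine them here. The expansion of \cite{CMP} takes $N\to\infty$ before the long time limit. A finite system in its cooling state realizes the opposite order, and the answer is different. Our main result, Theorem~\ref{main}, gives the connected $n$-particle function, for every $n\geq2$, as
\begin{equation}\label{intro}
\frac{\sqrt2\,\lambda'(3)}{\pi^{3/2}|\lambda'(2)|}\,\frac{\log N}{\sqrt N}
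\int_0^\infty\frac{dy}{y^{5/2}}\prod_{a=1}^n\Big[\sqrt{1+y}\,\phi_0(c_a\sqrt{1+y})-\phi_0(c_a)\Big]
\end{equation}
to leading order. Here $\lambda(p)$ is the elementary moment exponent defined in (\ref{lambda}). The whole effect comes from the sector $q_1q_2<0$, which was left unsolved in \cite{CMP}.

Several of our tools are borrowed. Reversing the order of the collisions is familiar from the averaging process \cite{AL}, in which a localized disturbance is known to spread at a sharp logarithmic time \cite{CDSZ}. Scaling solutions are represented as scale mixtures in \cite{BL}. Appendix~\ref{appB} adapts the Stein--Tikhomirov method for permutation sums \cite{Tik,Bol}. Power law finite size effects caused by rare excursions also occur in semi-pushed fronts \cite{BHK}.

Section~\ref{s2} introduces the model and an exact evolution equation. Section~\ref{s3} treats the moments. Section~\ref{s4} computes the correlations that grow out of the scaling solution, and Section~\ref{s5} passes to arbitrary initial states and arbitrarily long times. Section~\ref{s6} concludes, and the appendices prove the auxiliary estimates.

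\section{Evolution equations and their dual}\label{s2}

Fix $0<\alpha<1$ and put $\gamma=(1-\alpha)/2$, $\zeta=\gamma(1-\gamma)$ and $N'=N-1$. In the time $\tau$ of \cite{CMP}, each pair collides at rate $1/N$ according to
\[
(x,y)\longmapsto(x',y')=\big(\gamma x+(1-\gamma)y,\ (1-\gamma)x+\gamma y\big).
\]
We work in the centre of mass frame. A vector of $\R^N$ is \emph{centred} if its entries sum to zero, and $P$ is the orthogonal projection on centred vectors. We write $\|u\|$ for the Euclidean norm, $\hat u=u/\|u\|$, and $S_p(u)=\|u\|_p^p=\sum_j|u_j|^p$. Throughout, $N$ is large and constants do not depend on $N$ or on the initial state. Averages over particles include a uniform random relabelling.

Multiplying the velocities by $e^{\zeta\tau}$ removes the mean cooling. The rescaled velocities are $V(\tau)=M(\tau)V(0)$, where $M(\tau)$ is a random matrix, and their generator is
\[
\cL f(u)=\frac1{2N}\sum_{i,j}\big[f(u^{ij})-f(u)\big]+\zeta\,u\cdot\nabla f(u).
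\]
Here $u^{ij}$ is $u$ after a collision of $i$ and $j$, and $u^{ii}=u$. A collision lowers $\|u\|^2$ by $2\zeta(u_i-u_j)^2$. Hence $\|u^{ij}\|\ge\alpha\|u\|$, and $\|V(\tau)\|^2$ is a martingale for centred data.

The collision matrices are symmetric and their order is random. Therefore $M(t)$ and its transpose have the same law, and
\begin{equation}\label{dual}
\E\, e^{i\langle M(t)x,u\rangle}=\E\, e^{i\langle x,U(t)\rangle},\qquad U(t)=M(t)u .
\end{equation}
In other words, the Fourier variables obey the particle dynamics.

Let $\omega_1,\omega_2,\dots$ be independent with density $\phi_0$. This is a Student law, so $\omega_j=\sqrt{Z_j}\,G_j$ with $G_j$ standard Gaussian and $1/Z_j$ an independent $\chi^2$ variable with three degrees of freedom. In particular $\E Z_j=1$ and
\begin{equation}\label{Xi}
\Xi(u):=\prod_j\xi_0(u_j)=\E\, e^{i\langle\omega,u\rangle}=\E\, e^{-\frac12\sum_ju_j^2Z_j}.
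\end{equation}
Jensen's inequality, together with $0\le q^2/2+\log\xi_0(q)\le|q|^p$, gives
\begin{equation}\label{Xib}
\Xi(u)\le\xi_0(\|u\|),\qquad 0\le\Xi(u)-e^{-\|u\|^2/2}\le\Xi(u)S_p(u)\qquad(2\le p\le3).
\end{equation}
For centred $u$ we have the exact equation
\begin{equation}\label{exact}
\cL\Xi(u)=\frac{\Xi(u)}{2N}\sum_{i,j}D(u_i,u_j),
\end{equation}
where
\[
D(x,y)=\frac{\xi_0(x')\xi_0(y')}{\xi_0(x)\xi_0(y)}-1-\zeta\,\frac{x(x-y)}{1+|x|}-\zeta\,\frac{y(y-x)}{1+|y|}.
\]
Indeed, the terms in $x^2$ and $y^2$ reproduce the dilation, and the terms in $xy$ sum to zero because $u$ is centred. The first two terms are the source term of \cite{CMP} divided by $-\xi_0(x)\xi_0(y)$. Using $x'y'=xy+\zeta(x-y)^2$, one checks that
\[
D(x,y)=0\qquad\text{whenever }xy\ge0 .
\]

The moment exponent of \cite{BK} becomes, after rescaling,
\begin{equation}\label{lambda}
\lambda(p)=\gamma^p+(1-\gamma)^p-1+p\zeta .
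\end{equation}
It is strictly convex and vanishes at $p=2$ and $p=3$, so $\lambda'(2)<0<\lambda'(3)$. We set
\[
\eN=\frac{\log N}{\sqrt N},\qquad s_*=\frac1{2|\lambda'(2)|},\qquad \kappa_0=\frac{4\lambda'(3)}{3\pi},\qquad\kappa=\Big(\frac2\pi\Big)^{3/2}\lambda'(3).
\]

\begin{lemma}\label{source}
(a) For centred $u$, $|\cL\Xi(u)|\le CN^{-1/2}\|u\|^3\xi_0(\alpha\|u\|)\le CN^{-1/2}$.

(b) Let $u=u^N$ be centred, with $\|u\|$ and $\beta=\beta_N\geq0$ bounded. Suppose that the bounded Lipschitz distance between the empirical measure of the numbers $\sqrt N u_j$ and the law of $\beta\omega_1$ tends to zero. Then $\sqrt N\,\cL\Xi(u)-\kappa_0\beta^3\,\Xi(u)\to0$.
\end{lemma}

The proof is in Appendix~\ref{appA}. By Frullani's formula,
\[
\ell(u):=\E\log\sum_ju_j^2Z_j=2\int_0^\infty\big[e^{-k^2/2}-\Xi(ku)\big]\frac{dk}k .
\]
Put $h(u)=\log\|u\|^2-\ell(u)$, which is invariant under dilations. Lemma~\ref{source}(a) and (\ref{Xib}) give
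\begin{equation}\label{ell}
|\cL\ell|\le CN^{-1/2},\qquad 0\le h(u)\le CS_3(\hat u).
\end{equation}

\section{Moments and relaxation}\label{s3}

For $2\le p\le3$ define
\begin{multline*}
r_p(x,y)=|x'|^p+|y'|^p-\big(\gamma^p+(1-\gamma)^p\big)\big(|x|^p+|y|^p\big)\\
-p\zeta\big(\gamma^{p-2}+(1-\gamma)^{p-2}\big)\,xy\,\big(|x|^{p-2}+|y|^{p-2}\big).
\end{multline*}
If $|y|\le|x|$, Taylor expansion in $y$ gives $|r_p|\le C(|x|^{p-2}y^2+|x||y|^{p-1})$. Thus $|r_p|\le C|xy|^{p/2}$ for all $x,y$. For centred $u$ we have $\cL S_p=\lambda(p)S_p+\frac1{2N}\sum_{i,j}r_p(u_i,u_j)$. H\"older's inequality then gives, uniformly in $p\in[2,3]$,
\begin{equation}\label{Sp}
|\cL S_p(u)-\lambda(p)S_p(u)|\le CN^{1-p/2}\|u\|^p .
\end{equation}

\begin{lemma}\label{moments}
Let $u\ne0$ be centred and $U(t)=M(t)u$. For fixed $p\in(2,3)$ and $t\le(\log N)^2$,
\begin{gather}
\E\|U(t)\|^p\le C\|u\|^p,\qquad \E S_p(U(t))\le e^{\lambda(p)t}S_p(u)+CN^{1-p/2}\|u\|^p,\label{m1}\\
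\E\,\big|\|U(t)\|^2-\|u\|^2\big|^{p/2}\le C\int_0^t\E S_p(U(s))\,ds .\label{m2}
\end{gather}
For all $t\geq0$, with constants $C,c_0>0$ independent of $p\in[5/2,3)$,
\begin{equation}\label{m3}
\E S_p(\hat U(t))\le Ce^{-c_0|\lambda(p)|t}+CN^{1-p/2}/|\lambda(p)| .
\end{equation}
\end{lemma}

\begin{proof}
The function $f(z)=|z|^{p/2}$ satisfies $f(z+y)-f(z)-f'(z)y\le C|y|^{p/2}$. Applying this to the jumps of the martingale $\|U\|^2-\|u\|^2$ gives (\ref{m2}). By (\ref{Sp}) and $\lambda(p)<0$,
\[
\int_0^t\E S_p\,ds\le CS_p(u)+CN^{1-p/2}\int_0^t\E\|U\|^p\,ds .
\]
Gronwall's lemma now gives the first bound in (\ref{m1}), and (\ref{Sp}) gives the second.

For (\ref{m3}), let $e_{ij}=2\zeta(\hat u_i-\hat u_j)^2\le1-\alpha^2$ be the relative energy loss and let $\Theta=\frac1{2N}\sum e_{ij}^2$. Since $\frac1{2N}\sum e_{ij}=2\zeta$, we have $\cL\log\|u\|^2\le-\Theta/2$. By (\ref{ell}), $\cL h\le-\Theta/2+CN^{-1/2}$.

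A collision changes $S_p(\hat u)$ into $(S_p(\hat u)+\Delta_{ij})(1-e_{ij})^{-p/2}$, where $\Delta_{ij}\le0$ by convexity. The increment is at most $\Delta_{ij}+\frac p2e_{ij}S_p(\hat u)+Ce_{ij}^2$. Therefore
\[
\cL[S_p(\hat u)]\le\lambda(p)S_p(\hat u)+CN^{1-p/2}+C\Theta .
\]
For a large constant $K$, the function $J=S_p(\hat u)+Kh$ thus obeys $\cL J\le\lambda(p)S_p(\hat u)+CN^{1-p/2}$. By (\ref{ell}), $S_p(\hat u)\le J\le CS_p(\hat u)$, and (\ref{m3}) follows.
\end{proof}

Call $x$ \emph{normalized} if it is centred and $\|x\|^2=N'$, and put $m_p(x)=S_p(x)/N\ge1/4$. Let $X$ be a uniform random permutation of the entries of $x$, and define
\[
\Gamma(u)=\E\, e^{i\langle X,u\rangle}-\Xi(u).
\]
The next two lemmas are proved in Appendix~\ref{appB}. We write $W_1$ for the Wasserstein distance of order one.

\begin{lemma}\label{perm}
For $2<p<3$, normalized $x$, and centred $u\neq0$ and $\delta$,
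\begin{align}
|\Gamma(u)|&\le Cm_p(x)\,\frac{\|u\|_p^p}{1+\|u\|^2},\label{G1}\\
|\delta\cdot\nabla\Gamma(u)|&\le Cm_p(x)\,\|u\|_p^{p-1}\big(\|\delta\|_p+\|\hat u\|_p\|\delta\|\big).\label{G2}
\end{align}
\end{lemma}

\begin{lemma}\label{relax}
Let $x$ be normalized and let $\mu_t$ be the empirical measure of the entries of $M(t)x$. For fixed $p\in(2,3)$ and $t\le(\log N)^2$,
\[
\E W_1(\mu_t,\phi_0)\le C\big[m_p(x)\big(e^{\lambda(p)t}+N^{1-p/2}\big)\big]^{1/11}.
\]
The empirical measure of $\omega_1,\dots,\omega_N$ is at mean distance at most $CN^{-1/11}$ from $\phi_0$.
\end{lemma}

We measure temperature fluctuations with the convex function $w(Y)=Y-1-\log Y\geq0$. Appendix~\ref{appC} shows that the sample variance $Y_0=\|P\omega\|^2/N'$ satisfies
\begin{equation}\label{sample}
\E w(Y_0)\le CN^{-1/2},\qquad \E h(P\omega)\le C\eN .
\end{equation}

\section{Correlations generated by the scaling solution}\label{s4}

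In this section $V(0)=P\omega$. We follow the temperature $Y=\|V\|^2/N'$ together with $n$ velocities, through observables $\Phi(Y,V_1,\dots,V_n)$. To each observable we associate
\[
A_\Phi(Y)=\E\,\Phi(Y,\omega_1,\dots,\omega_n),\qquad B_\Phi(Y)=\E\,\Phi(Y,\sqrt Y\omega_1,\dots,\sqrt Y\omega_n).
\]
In $A_\Phi$ the typical velocities do not respond to a change of temperature, whereas in $B_\Phi$ they follow it. We also introduce the fractional derivative
\[
\cD f=\int_0^\infty\big[f(1+y)-f(1)-yf'(1)\big]\frac{dy}{y^{5/2}} .
\]
Since $\int_0^\infty(e^{-sy}-1+sy)y^{-5/2}dy=\frac43\sqrt\pi\,s^{3/2}$, it satisfies
\begin{equation}\label{Dexp}
\kappa\,\cD\,e^{-\beta^2Y/2}=\kappa_0\beta^3e^{-\beta^2/2}.
\end{equation}

\begin{proposition}\label{start}
Let $\Phi=\Phi_{k,q}=\exp(-k^2Y/2+i\sum_aq_aV_a)$, with $k\ge0$ and $q\in\R^n$. For fixed $s>0$, at time $\tau=s\log N$,
\[
\E\Phi=A_\Phi(1)+\kappa\eN\big[\min(s,s_*)\,\cD A_\Phi+(s-s_*)_+\,\cD B_\Phi\big]+o(\eN).
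\]
For fixed $k$ and $s$, the error is also $O((1+|q|)\eN)$ uniformly in $q$.
\end{proposition}

\begin{proof}
Assume $(k,q)\ne0$ and put $\sigma^2=k^2+\sum_aq_a^2Z_a$. Then
\[
A_\Phi(Y)=e^{-k^2Y/2}\prod_a\xi_0(q_a),\qquad B_\Phi(Y)=\E e^{-\sigma^2Y/2}.
\]
Extend $q$ by zeros to $\R^N$, let $g$ be a standard Gaussian vector, and set
\begin{equation}\label{u}
u=P\big(kg/\sqrt{N'}+q\big).
\end{equation}
For centred $V$, the average of $e^{i\langle V,u\rangle}$ over $g$ is $\Phi$. So (\ref{dual}) gives
\begin{equation}\label{dynkin}
\E\Phi=\E\,\Xi(U(\tau))=\E\,\Xi(u)+\int_0^\tau\E\,\cL\Xi(U(t))\,dt .
\end{equation}
Appendix~\ref{appC} shows that $\E\Xi(u)=A_\Phi(1)+O((1+|q|)N^{-1/2})$. With Lemma~\ref{source}(a), this proves the uniform bound. By (\ref{Dexp}) and dominated convergence, it remains to show that, at $t=s\log N$,
\begin{equation}\label{two}
\sqrt N\,\E\,\cL\Xi(U(t))\longrightarrow
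\begin{cases}\kappa_0k^3\,\E e^{-\sigma^2/2},&0<s<s_*,\\ \kappa_0\,\E\,\sigma^3e^{-\sigma^2/2},&s>s_*.\end{cases}
\end{equation}

For any $s>0$, apply (\ref{dynkin}) to $(rk,rq)$ with $r>0$. This gives $\E\Xi(rU(t))\to\E e^{-r^2\sigma^2/2}$. Moreover $\E S_{5/2}(U(t))\to0$ by (\ref{m1}). In view of (\ref{Xib}), the Laplace transforms of $\|U(t)\|^2$ converge, and
\begin{equation}\label{norm}
\|U(t)\|\to\sigma\ \text{in law},\qquad\Xi(U(t))-e^{-\|U(t)\|^2/2}\to0\ \text{in probability}.
\end{equation}

\emph{The case $s<s_*$.} Write $U(t)=kM(t)Pg/\sqrt{N'}+b(t)$ with $b(t)=M(t)Pq$. By Lemma~\ref{relax}, applied conditionally on $g$, the empirical measure of $M(t)Pg$ tends to $\phi_0$ in probability. We show that $b(t)$ has not yet reached the scale $N^{-1/2}$.

Put $\theta=s|\lambda'(2)|<1/2$ and $\eta=(\log N)^{-2/3}$. For $r\in\{0,\eta,2\eta\}$ we have $\lambda(2+r)t=-r\theta\log N+o(1)$ and $S_{2+r}(Pq)\to|q|^2$. For $r>0$, (\ref{Sp}) and the bound $\E\|b\|^{5/2}\le C$ give
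\[
N^{r\theta}\,\E S_{2+r}(b(t))=|q|^2+o(1)+O\big(N^{-r(1/2-\theta)}\log N\big)\to|q|^2 .
\]
For $r=0$ the same limit follows from the martingale property. Combining the three limits,
\[
\E\sum_jb_j^2\Big[\big(N^\theta|b_j|\big)^\eta-1\Big]^2\to0 .
\]
For fixed $L$, the quantity $(N^\theta|b_j|)^\eta$ tends to zero uniformly on $|b_j|\le LN^{-1/2}$. So these entries carry a vanishing part of $\E\|b\|^2$, and the fraction of entries with $1/L\le\sqrt N|b_j|\le L$ tends to zero. The fraction with $\sqrt N|b_j|>L$ is at most $\|b\|^2/L^2$. Hence the empirical measure of $\sqrt N\,b(t)$ tends to a point mass at $0$, and that of $\sqrt N\,U(t)$ tends to the law of $k\omega_1$. Lemma~\ref{source}, (\ref{norm}) and bounded convergence give the first line of (\ref{two}).

\emph{The case $s>s_*$.} Take $s_1\in(s_*,s)$ and $t_1=s_1\log N$. Choose $p>2$ so close to $2$ that $s_1|\lambda(p)|\ge p/2-1$. By (\ref{m1}), $\E S_p(U(t'))\le CN^{1-p/2}$ for $t_1\le t'\le t$.

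Put $\beta=\|U(t_1)\|$, which converges in law to $\sigma>0$. Then $m_p(\sqrt{N'}U(t_1)/\beta)$ is bounded in probability. Lemma~\ref{relax}, applied from time $t_1$, shows that the empirical measure of $\sqrt N\,U(t)/\beta$ tends to $\phi_0$. By (\ref{m2}), $\|U(t)\|-\beta\to0$ in probability. Lemma~\ref{source} and (\ref{norm}) give the second line of (\ref{two}).
\end{proof}

Taking $k=0$ gives the pair correlation in the variables of \cite{CMP}, where velocities are divided by the \emph{mean} thermal velocity.

\begin{theorem}\label{meanT}
Let $V(0)=P\omega$ and $\tau=s\log N$. For all real $q_1,q_2$,
\begin{multline*}
\E e^{iq_1V_1+iq_2V_2}-\E e^{iq_1V_1}\,\E e^{iq_2V_2}\\
=\kappa\,(s-s_*)_+\,\eN\int_0^\infty\frac{dy}{y^{5/2}}\prod_{a=1}^2\Big[\xi_0(q_a\sqrt{1+y})-\xi_0(q_a)\Big]+o(\eN).
\end{multline*}
\end{theorem}

The integral is positive when $q_1q_2\ne0$. For $s>s_*$ the correlation therefore exceeds $1/N$ by a factor of order $\sqrt N\log N$. No stationary solution of order $1/N$ can describe these times.

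\section{The cooling state of the finite system}\label{s5}

We now divide by the \emph{instantaneous} thermal velocity and consider $c(\tau)=\sqrt{N'}\,\hat V(\tau)$. This is a Feller process on a compact sphere, so it has invariant measures. They are the cooling states of the finite system. Put $\phi_Y(c)=\sqrt Y\phi_0(\sqrt Yc)$ for $Y\geq1$, so that $\phi_1=\phi_0$, and define the integrable functions
\[
K_n=\cD\prod_{a=1}^n\phi_Y(c_a),\qquad H_n=\int_0^\infty\frac{dy}{y^{5/2}}\prod_{a=1}^n\big[\phi_{1+y}(c_a)-\phi_0(c_a)\big]\quad(n\ge2).
\]

\begin{theorem}\label{main}
Let $0<\alpha<1$ and $n\ge1$, and let $\psi$ be a Schwartz function on $\R^n$. Uniformly over nonzero centred initial states and over $\tau\ge(\log N)^3$,
\begin{equation}\label{mainf}
\E\,\psi(c_1,\dots,c_n)=\int\psi\prod_{a=1}^n\phi_0(c_a)\,dc+\kappa s_*\,\frac{\log N}{\sqrt N}\int\psi K_n\,dc+o\Big(\frac{\log N}{\sqrt N}\Big).
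\end{equation}
For $n\ge2$ and Schwartz functions $\psi_a$, the joint cumulant of $\psi_1(c_1),\dots,\psi_n(c_n)$ equals
\[
\kappa s_*\,\eN\int H_n\prod_a\psi_a(c_a)\,dc+o(\eN).
\]
In particular, both statements hold in every invariant measure.
\end{theorem}

\begin{proof}
Fix an arbitrary sequence of initial states and of times $\tau\geq(\log N)^3$. Put $p=2.999$. By Lemma~\ref{moments} we can choose $t_*=a_*\log N$, with $a_*\ge s_*$, such that for $r\in\{5/2,p\}$ and $t_*\le t\le4t_*$,
\begin{equation}\label{spread}
\E S_r(U(t))\le CN^{1-r/2}\|u\|^r,\qquad\E S_r(\hat U(t))\le CN^{1-r/2}.
\end{equation}
Let $x=c(\tau-4t_*)$. Using (\ref{m3}) with the exponents $p$ and $3-1/\log N$, and then (\ref{ell}), we get
\begin{equation}\label{xgood}
\E m_p(x)\le C,\qquad\E h(x)\le C\eN .
\end{equation}
We restart the process from the relabelled vector $X$ and put $V=M(4t_*)X$ and $Y=\|V\|^2/N'$. Then $c(\tau)$ has the law of $V/\sqrt Y$.

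In Steps 1 and 2 we condition on $x$. We write $m=m_p(x)$ and $\Gamma_t(u)=\E\Gamma(M(t)u)$. By (\ref{dual}), $\Gamma_t$ is the difference between the characteristic functions of the processes started from $X$ and from $P\omega$. It is a symmetric function of the entries of $u$.

\medskip\noindent\emph{Step 1: continuity of $\Gamma_{2t_*}$.} By (\ref{G1}), $|\Gamma(U)|\le Cm\,S_p(U)^{1-2/p}S_p(\hat U)^{2/p}$. H\"older's inequality and (\ref{spread}) yield
\begin{equation}\label{c1}
|\Gamma_{2t_*}(u)|\le CmN^{1-p/2}\|u\|^{p-2}.
\end{equation}
Let $\delta(t)=M(t)\delta$, with the same collisions as $U(t)$. Since $S_p(\hat U)\le1$,
\begin{multline*}
\E\big[S_p(\hat U(2t_*))\|\delta(2t_*)\|^p\big]\le C\,\E\big[S_p(\hat U(2t_*))\|\delta(t_*)\|^p\big]\\+C\,\E\big|\|\delta(2t_*)\|^2-\|\delta(t_*)\|^2\big|^{p/2}.
\end{multline*}
We use the Markov property at $t_*$ and (\ref{spread}) in the first term, and (\ref{m2}) and (\ref{spread}) in the second. The sum is at most $CN^{1-p/2}(\log N)\|\delta\|^p$. So (\ref{G2}) and H\"older's inequality give
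\[
|\delta\cdot\nabla\Gamma_{2t_*}(u)|\le CmN^{1-p/2}(\log N)\|u\|^{p-1}\|\delta\| .
\]
Integrating along a segment and taking the geometric mean with (\ref{c1}), we obtain
\begin{equation}\label{holder}
|\Gamma_{2t_*}(u)-\Gamma_{2t_*}(u')|\le CmN^{1-p/2}(\log N)\,(1+\|u\|+\|u'\|)^{3/2}\|u-u'\|^{1/2}.
\end{equation}

\medskip\noindent\emph{Step 2: replacing the dual vector by a sample.} Put $\rho=\|U(t_*)\|$ and $m'=m_{5/2}(\sqrt{N'}\hat U(t_*))$. By (\ref{spread}), $\E[\rho^{5/2}m']\le C\|u\|^{5/2}$. Take a sample $\omega$ independent of $U$. Let $\tilde\omega$ be its rearrangement in the same order as the entries of $U(2t_*)$, and put $d=\sqrt{N'}U(2t_*)/\rho-\tilde\omega$.

Monotone matching is optimal for $W_1$. Conditionally on $U(t_*)$, Lemma~\ref{relax} and (\ref{spread}) therefore give
\[
\E S_1(d)/N\le C(m'N^{-1/4})^{1/11},\qquad\E S_{5/2}(d)/N\le C .
\]
Since $S_2\le S_1^{1/3}S_{5/2}^{2/3}$ and $P$ is a contraction,
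\[
\E\big\|U(2t_*)-\rho P\tilde\omega/\sqrt{N'}\big\|^2\le CN^{-1/132}\,\E[\rho^2m'^{1/33}]\le CN^{-1/132}\|u\|^2 .
\]
Insert this in (\ref{holder}) and use H\"older's inequality. The resulting power of $N$ is $1-p/2-1/528=-1/2+1/2000-1/528$, which is below $-1/2$. By symmetry $\tilde\omega$ may be replaced by $\omega$, so
\begin{equation}\label{replace}
\Gamma_{4t_*}(u)=\E\,\Gamma_{2t_*}\big(\rho P\omega/\sqrt{N'}\big)+O\big(mN^{-1/2}(1+\|u\|)^2\big).
\end{equation}

\medskip\noindent\emph{Step 3: the initial state only changes the scale.} We now average over $x$ as well. With a further independent sample $\omega'$, define
\[
Y'=\frac1{N'}\sum_j(M(2t_*)X)_j^2Z_j,\qquad Y''=\frac1{N'}\sum_j(M(2t_*)P\omega')_j^2Z_j .
\]
The variables $Y$, $Y'$ and $Y''$ have mean one, so for each of them $\E w=-\E\log$. By (\ref{ell}), both $\E w(Y)$ and $\E w(Y')$ are at most $\E h(x)+C\eN$. Likewise $\E w(Y'')\le\E w(Y_0)+\E h(P\omega)+C\eN$. From (\ref{sample}) and (\ref{xgood}),
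\begin{equation}\label{wbound}
\E w(Y)+\E w(Y')+\E w(Y'')\le C\eN .
\end{equation}
By (\ref{dual}) and (\ref{Xi}), the main term of (\ref{replace}) averages to $\E\Delta(\rho)$, where
\[
\Delta(r)=\E e^{-r^2Y'/2}-\E e^{-r^2Y''/2}.
\]
Subtracting from $e^{-r^2Y/2}$ its tangent at $Y=1$ does not change $\Delta$. What remains, and its derivative in $r$, are bounded by $Cw(Y)$ uniformly in $r$. Hence $\Delta/\eN$ is bounded and Lipschitz, uniformly in $N$.

Now take $u$ as in (\ref{u}). By (\ref{norm}), $\rho\to\sigma$ in law, so for $\Phi=\Phi_{k,q}$,
\[
\E\Delta(\rho)=\E\Delta(\sigma)+o(\eN)=\E B_\Phi(Y')-\E B_\Phi(Y'')+o(\eN).
\]
Define the linear functional
\begin{multline*}
\Lambda_N(\Phi)=\E\Phi(Y,V_1,\dots,V_n)-A_\Phi(1)-\kappa\eN\big[s_*\cD A_\Phi+(4a_*-s_*)\cD B_\Phi\big]\\
-\E B_\Phi(Y')+\E B_\Phi(Y'').
\end{multline*}
Proposition~\ref{start}, (\ref{xgood}) and (\ref{replace}) show that $\Lambda_N(\Phi_{k,q})=o(\eN)$. They also show that, for fixed $k$, it is $O((1+|q|)^2\eN)$ uniformly in $q$. Integrating over $q$ gives
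\begin{equation}\label{class}
\Lambda_N\big(e^{-lY}f(V_1,\dots,V_n)\big)=o(\eN)\qquad\text{for $l\ge0$ and Schwartz $f$.}
\end{equation}

\medskip\noindent\emph{Step 4: division by the temperature.} Let $\Phi=\psi(V_1/\sqrt Y,\dots,V_n/\sqrt Y)$. In the variable $z=e^{-Y}$, with $z_0=e^{-1}$, write
\[
\Phi=f_0(V)+(z-z_0)f_1(V)+(z-z_0)^2Q(z,V).
\]
Here $f_0$ and $f_1$ are Schwartz functions. The function $Q$ is bounded and continuous, and it vanishes as $|V|\to\infty$, uniformly for $z$ in compact subsets of $(0,1)$.

Given $\epsilon>0$, multiply $Q$ by a cutoff in $z$ that has compact support in $(0,1)$ and equals one where $w(Y)\le1/\epsilon$. By the Stone--Weierstrass theorem, the product is within $\epsilon$ of a polynomial in $z$ with coefficients in $C_c^\infty(\R^n)$. Since $(z-z_0)^2\le Cw(Y)$, we have written $\Phi$ as a finite sum of the functions in (\ref{class}) plus a remainder $R$ with $|R|\le C\epsilon\,w(Y)$.

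The functions $A_R$ and $B_R$ obey the same bound, so they vanish at $Y=1$ together with their derivatives. By (\ref{wbound}) and $\cD w<\infty$, we get $|\Lambda_N(R)|\le C\epsilon\,\eN$. As $\epsilon$ is arbitrary, $\Lambda_N(\Phi)=o(\eN)$. For this observable $B_\Phi$ is constant and $A_\Phi(Y)=\int\psi\prod_a\phi_Y(c_a)\,dc$. This proves (\ref{mainf}).

Finally, expand the joint cumulant to first order in $\eN$ around the product measure. Its coefficient is $\kappa s_*$ times
\[
\sum_{I\subset\{1,\dots,n\}}(-1)^{n-|I|}\,\cD\prod_{a\in I}\phi_Y(c_a)\prod_{a\notin I}\phi_0(c_a)=\cD\prod_{a=1}^n\big[\phi_Y(c_a)-\phi_0(c_a)\big],
\]
integrated against $\prod_a\psi_a$. For $n\ge2$ this expression equals $H_n$.
\end{proof}

Since $\kappa s_*=\sqrt2\,\pi^{-3/2}\lambda'(3)/|\lambda'(2)|$, we have established (\ref{intro}). For $\psi_1=\psi_2=e^{-c^2}$ the coefficient of the covariance is strictly positive, so the order $(\log N)/\sqrt N$ is attained.

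The pair correlation is an elementary function. Direct integration, with the substitution $y=1/(r^2-1)$ in the second case, gives
\[
\cD\frac1{1+aY}=\frac{\pi a^{3/2}}{(1+a)^{5/2}},\qquad
\cD\frac{Y^{-1/2}}{1+aY}=2\nu^2\Big[\frac53-\nu^2+(1-\nu^2)^2\,\frac{\operatorname{artanh}\nu}{\nu}\Big],
\]
where $\nu=(1+a)^{-1/2}$. We also have
\[
\frac{\sqrt Y}{(1+aY)^2}=-\partial_a\frac{Y^{-1/2}}{1+aY},\qquad
\frac{Y}{(1+aY)^2(1+bY)^2}=\partial_a\partial_b\frac1{Y(1+aY)(1+bY)} .
\]
Put $a=c_1^2$, $b=c_2^2$ and $\Omega(a)=a^{7/2}(1+a)^{-5/2}$. Partial fractions then yield
\begin{align}
K_1(c_1)&=\phi_0(c_1)\Big[\frac{13}3-5\nu^2+(1-\nu^2)(1-5\nu^2)\frac{\operatorname{artanh}\nu}{\nu}\Big],\\
H_2(c_1,c_2)&=-\frac4\pi\,\partial_a\partial_b\,\frac{\Omega(a)-\Omega(b)}{a-b}-K_1(c_1)\phi_0(c_2)-\phi_0(c_1)K_1(c_2).
\end{align}
The Fourier transform of $H_2$ is
\[
\int_0^\infty\frac{dy}{y^{5/2}}\prod_{a=1}^2\Big[\xi_0\big(q_a/\sqrt{1+y}\big)-\xi_0(q_a)\Big],
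\]
in both sectors of the $(q_1,q_2)$ plane.

As $|c|\to\infty$, the ratio $\phi_Y(c)/\phi_0(c)$ tends to $Y^{-3/2}$. When all $|c_a|\to\infty$, dominated convergence gives
\[
H_n\sim(-1)^n\,C_n\prod_{a=1}^n\frac{2}{\pi c_a^4},\qquad C_n=\int_0^\infty\big[1-(1+y)^{-3/2}\big]^n\frac{dy}{y^{5/2}}>0 .
\]
Thus the limiting correlations have algebraic tails at every order, as anticipated in \cite{CMP}. In the present order of limits the pair tail is $c_1^{-4}c_2^{-4}$, in place of the $c_1^{-2}c_2^{-2}$ found there.

\section{Conclusion}\label{s6}

We have computed the leading deviation from molecular chaos in the cooling state of the finite Inelastic Maxwell Model. It is of order $(\log N)/\sqrt N$ for every number of particles involved, so the hierarchy cannot be truncated by neglecting the three-particle function. The shape of the correlations is independent of the inelasticity. Their amplitude vanishes only logarithmically in the elastic limit, where $\kappa s_*\sim3/(\sqrt2\,\pi^{3/2}|\log\gamma|)$.

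The formulae suggest a simple picture, which is not needed for the proofs. At a rate $\kappa N^{-1/2}y^{-5/2}dy$, a rare fast particle raises the temperature by a factor $1+y$. Its energy needs a time $s_*\log N$ to reach the thermal scale. During that time all typical particles appear too slow by the same factor, and this correlates them.

We have not computed the fixed time coefficient of $1/N$ in the sector $q_1q_2<0$, nor the term following $(\log N)/\sqrt N$. The driven gas is not treated. Neither is the case $\alpha=0$, in which the energy can vanish in finite time.

\appendix
\section{The source term}\label{appA}

We prove Lemma~\ref{source}. By symmetry assume $|y|\le|x|$, and first let $|y|\le1$. The function $D(x,\cdot)$ has a locally Lipschitz derivative and vanishes on a half line starting at $0$. So $D(x,0)=\partial_yD(x,0)=0$.

We claim that $|\partial_y^2D|\le C|x|$ almost everywhere in this region. The terms containing $xy$ obey this bound. For $|x|\le1$, the second derivative of the remaining terms is Lipschitz and vanishes at the origin. For $|x|>1$, use $|\xi_0^{(j)}|\le\xi_0$ for $j\le2$, and $|x'|+|y'|\ge|x|-1$. This proves the claim, and hence $|D|\le C|x|y^2\le C|xy|^{3/2}$.

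If $|y|>1$, then $|D|$ is at most its first term plus $C|xy|$. In all cases,
\[
\Xi(u)\,|D(u_i,u_j)|\le C|u_iu_j|^{3/2}\big[\Xi(u)+\Xi(u^{ij})\big]\le C|u_iu_j|^{3/2}\,\xi_0(\alpha\|u\|).
\]
Part (a) follows from $S_{3/2}(u)^2\le N^{1/2}\|u\|^3$.

The expansion $\log\xi_0(q)=-q^2/2+|q|^3/3+O(q^4)$ shows that
\[
N^{3/2}D(x/\sqrt N,y/\sqrt N)\to r_3(x,y)/3
\]
locally uniformly. When $\|u\|$ is bounded, the left side is at most $C|xy|^{3/2}$ at the points $(\sqrt Nu_i,\sqrt Nu_j)$. This bound is uniformly integrable, because the empirical second moments are bounded. So (b) holds with the constant $\E r_3(\omega_1,\omega_2)/6$.

To evaluate it, note that $\xi_0(\gamma q)\xi_0((1-\gamma)q)=\xi_0(q)-\zeta q\xi_0'(q)$. Thus $\gamma\omega_1+(1-\gamma)\omega_2$ has density $\phi_0+\zeta(c\phi_0)'$, and its absolute moment of order $p<3$ is $(1-p\zeta)\E|\omega_1|^p$. It follows that $\E r_p=-2\lambda(p)\E|\omega_1|^p$. As $p\uparrow3$ we have $(3-p)\E|\omega_1|^p\to4/\pi$. Dominated convergence gives $\E r_3=8\lambda'(3)/\pi=6\kappa_0$.

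\section{Random permutations and relaxation}\label{appB}

\emph{Proof of Lemma~\ref{perm}.} Put $S=\langle X,u\rangle$, $\chi=\E e^{iS}$ and $m=m_p(x)$. Fix $j\ne l$ and let $d=X_j-X_l$. Exchanging $X_j$ and $X_l$ preserves the law of $X$, so
\begin{align*}
\E[d\,e^{iS}]&=\tfrac12\E\big[d\,e^{iS}\big(1-e^{-id(u_j-u_l)}\big)\big]\\
&=\tfrac i2(u_j-u_l)\,\E[d^2e^{iS}]+O\big(m|u_j-u_l|^{p-1}\big).
\end{align*}
Let $(J,L)$ be a uniform pair of distinct positions, independent of $X$. The normalization gives $\E[(X_J-X_L)^2e^{iS}]=2\chi$. Permute only the positions in $I=\{j,l,J,L\}$, so that $X_J$ and $X_L$ move to $j$ and $l$. The new vector is again uniform, and $S$ changes by at most $2\sum_I|X_i|\sum_I|u_i|$. Since $|e^{iz}-1|\le2|z|^{p-2}$,
\[
\E[d^2e^{iS}]=2\chi+O\big(m(|u_j|+|u_l|+\bar u)^{p-2}\big),\qquad\bar u=N^{-1/p}\|u\|_p .
\]
Now use $\langle X,\delta\rangle=\frac1{2N}\sum_{j,l}(X_j-X_l)(\delta_j-\delta_l)$ and H\"older's inequality to get
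\[
|\delta\cdot\nabla\chi+\langle u,\delta\rangle\chi|\le Cm\|u\|_p^{p-1}\|\delta\|_p .
\]
The same bound holds for $\Xi$, because $\partial_j\Xi+u_j\Xi=\Xi\,u_j|u_j|/(1+|u_j|)$. It therefore holds for $\Gamma$. Integrating it along the ray $ku$, starting from $\Gamma(0)=0$, gives
\[
|\Gamma(u)|\le Cm\|u\|_p^p\int_0^1k^{p-1}e^{-(1-k^2)\|u\|^2/2}\,dk ,
\]
which implies (\ref{G1}). Substituting (\ref{G1}) in the gradient bound gives (\ref{G2}). \qed

\medskip\noindent\emph{Proof of Lemma~\ref{relax}.} Put $B=m_p(x)(e^{\lambda(p)t}+N^{1-p/2})$. We may assume $B\le1$, since $\E W_1\le2$. By (\ref{dual}), (\ref{G1}), (\ref{m1}) and Lemma~\ref{source}(a), for centred $u$,
\[
\E e^{i\langle M(t)X,u\rangle}=\Xi(u)+O\big(B\|u\|^p+tN^{-1/2}\big).
\]
Apply this to $u=qP\mathbf e_1$ and $u=q(\mathbf e_1-\mathbf e_2)$, where the $\mathbf e_j$ are the coordinate vectors. In these cases $\Xi(u)$ equals $\xi_0(q)+O(|q|N^{-1/2})$ and $\xi_0(q)^2$, respectively. The characteristic function $\tilde\mu_t$ of $\mu_t$ therefore satisfies
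\[
\E|\tilde\mu_t(q)-\xi_0(q)|^2\le CB(1+|q|^3).
\]
Take a $1$-Lipschitz function vanishing at $0$, cut it off between $|c|=R$ and $|c|=2R$, and convolve it with a Gaussian of width $1/R$. For $R\geq1$ this gives
\[
W_1(\mu_t,\phi_0)\le\frac CR\Big(1+\int c^2d\mu_t\Big)+CR^2\int|\tilde\mu_t-\xi_0|\,e^{-q^2/(2R^2)}dq .
\]
The mean of the right side is at most $C(R^{-1}+R^{9/2}B^{1/2})$, and we choose $R=B^{-1/11}$. For an independent sample the same argument applies with $B=1/N$. \qed

\section{Small terms at the initial time}\label{appC}

Put $n_1=\lfloor N/2\rfloor$. The sample variance $Y_0$ is the average, over all choices of $n_1$ disjoint pairs, of means of $n_1$ independent copies of $(\omega_1-\omega_2)^2/2$. Let $f(s)$ be the Laplace transform of this variable. Its mean is one and its tail is $O(y^{-3/2})$, so $0\le f(s)-e^{-s}\le Cs^{3/2}$. Since $\omega_1-\omega_2$ has a bounded density, $f(s)\le(1+c_0s)^{-1/2}$ for some $c_0>0$. By convexity of $w$ and Frullani's formula,
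\begin{align*}
\E w(Y_0)&\le\int_0^\infty\big[f(s/n_1)^{n_1}-e^{-s}\big]\frac{ds}s\\
&\le\frac C{\sqrt{n_1}}\int_0^\infty\sqrt s\,(1+c_0s/n_1)^{-(n_1-1)/2}\,ds\le\frac C{\sqrt N}.
\end{align*}
In particular $\mathbb P(Y_0<1/2)\le CN^{-1/2}$. Let $\bar\omega$ be the sample mean, so that $\E\bar\omega^2=1/N$. By (\ref{ell}),
\[
\E h(P\omega)\le C\,\mathbb P(Y_0<1/2)+CN\,\E\min\big(1,N^{-3/2}|\omega_1-\bar\omega|^3\big)\le C\eN .
\]
This proves (\ref{sample}).

Finally, for $u$ as in (\ref{u}),
\[
\E\Xi(u)=\E\exp\Big(-k^2Y_0/2+i\sum_aq_a(\omega_a-\bar\omega)\Big).
\]
Dropping $\bar\omega$ costs $O(|q|N^{-1/2})$. Let $\tilde Y$ be the sample variance of $\omega_{n+1},\dots,\omega_N$. The difference $N'Y_0-(N'-n)\tilde Y$ is nonnegative with mean $n$, so replacing $Y_0$ by $\tilde Y$ costs $O(1/N)$. The expectation then factorizes, and $|\E e^{-k^2\tilde Y/2}-e^{-k^2/2}|\le C\,\E w(\tilde Y)\le CN^{-1/2}$. Hence $\E\Xi(u)=A_\Phi(1)+O((1+|q|)N^{-1/2})$.

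\end{document}
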